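\documentclass[10pt,aps,pre]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pb}{\mathsf{P}}

\begin{document}
\title{Canonical symmetry and the exact Tolman length of a fluctuating lattice fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We derive the Tolman correction to the free energy of drops and bubbles from the partition function of an asymmetric lattice fluid whose Ising symmetry is restored by a local transformation of the density. The derivation is rigorous in every dimension $d\ge2$, arbitrarily close to the critical point. For $d\ge3$ at most countably many temperatures are excluded. The result is $\delta=-(\chi_l-\chi_v)\,d\sigma/d(\Delta\rho)^2$, where $\sigma$ is the surface tension, $\Delta\rho$ the density jump and $\chi_{l,v}$ the susceptibilities of the phases. In two dimensions $\delta$ is found in closed form. It diverges as $|\tau|^{-1/8}$, so the term $|\tau|^{\beta-\nu}=|\tau|^{-7/8}$ previously attributed to the transformation is absent. In three dimensions, given the usual power laws, the known compressibility estimate of $\delta$ must be multiplied by $\nu/\beta\approx1.93$.
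\end{abstract}
\maketitle

\section*{Introduction}
The Tolman length $\delta$ measures the first curvature correction to the surface free energy \cite{tolman}. For a drop (upper sign) or a bubble (lower sign) of equimolar radius $R$ and area $\A(R)$ one writes
\begin{equation}\label{tol}
F(R)=\sigma\A(R)\left[1\mp(d-1)\,\delta/R+\dots\right].
\end{equation}
A nonzero $\delta$ requires an asymmetry between the phases. Fisher and Wortis \cite{fw} computed it in Landau theory and proposed, by a scaling hypothesis, the divergence $|\tau|^{1-\alpha-\beta-\nu}$, where $\tau=T/T_c-1$. Rowlinson \cite{row} found the same exponent from an exact expression for the separation of the dividing surfaces in the penetrable-sphere model. The idea that a hidden symmetry fixes $\delta$ comes from these papers.

From complete scaling, Anisimov \cite{anis} predicted a stronger term $|\tau|^{\beta-\nu}$. He estimated the amplitudes using the approximation of Blokhuis and Kuipers \cite{bk},
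\begin{equation}\label{bk}
\delta\approx-(\chi_l-\chi_v)\,\frac{\sigma}{(\Delta\rho)^2},\qquad \chi=\left.\frac{\partial\rho}{\partial\mu}\right|_T ,
\end{equation}
with a correction factor $5/4$ or $3/2$ taken from mean-field theory. Kulinskii \cite{kul} then argued that both singular terms are generated by the local canonical transformation $\tilde\rho=\eta-\frac12\Gamma_2\eta^2+\dots$ to a variable $\eta$ in which the Hamiltonian is even. Later values of $\delta$ come from density functionals and simulations, see e.g. \cite{block,bg}.

Beyond mean-field theory these works assume the expansion \eqref{tol}. The rigorous Wulff construction \cite{ioffe,wulff,bod} establishes its leading term. To our knowledge, the Tolman term has not been derived for any fluid with short-range forces near its critical point.

Here we derive it for a fluid in which the canonical transformation is exact. We obtain
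\begin{equation}\label{main}
\delta=-(\chi_l-\chi_v)\,\frac{d\sigma}{d(\Delta\rho)^2},
\end{equation}
with the derivative taken along the coexistence curve. Throughout, $F$, $\sigma$ and $\mu$ are in units of $k_BT$. Thus Eq.~\eqref{bk} becomes exact when the ratio is replaced by a derivative.

Section~\ref{model} defines the fluid and the free energy of a droplet. Section~\ref{proof} derives the curvature correction. Section~\ref{crit} treats its critical behavior and general local transformations.

\section{The canonical form of the fluid and the free energy of a droplet}\label{model}
Place a cell at every site $x$ and on every bond $e$ of $\mathbb Z^d$. A site cell is dilute or dense, $\eta_x=\mp1$. A bond cell also has an intermediate state, $\eta_e\in\{-1,0,1\}$. A dense cell may not touch a dilute one, so $\eta_e\eta_x\ge0$ at both ends $x$ of $e$. The density of any cell is
\begin{equation}\label{can}
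\rho_i=\rho_0+\eta_i+b\,\eta_i^2,\qquad |b|<1 .
\end{equation}
This is the transformation of \cite{kul} with $b=-\Gamma_2/2$. For example, $b=1/3$ corresponds, up to scale, to occupation numbers $0,1,3$. Decorated lattice gases of this kind go back to Mermin \cite{mermin}.

The statistical weight is $\exp(uQ+\mu N)$, where
\begin{equation}
Q=\sum_e\eta_e^2,\qquad M=\sum_x\eta_x+\sum_e\eta_e,\qquad N=\text{const}+M+bQ .
\end{equation}
If the intermediate state has energy $\epsilon_0$ and degeneracy $g_0$, then $u=\epsilon_0/k_BT-\ln g_0$. A prime will denote $d/du$.

We work at coexistence, $\mu=0$, where the weight is that of Edwards and Sokal \cite{es}. The $\eta_x$ form an Ising model with coupling $J$, given by $e^{2J}=1+e^u$. The variables $\omega_e=\eta_e^2$ form its random-cluster representation with $p=1-e^{-2J}$. A bond is open if $\omega_e=1$ and closed otherwise. Let $m$ be the spontaneous magnetization, which is positive for $u>u_c$. Given all other cells, the mean of $\eta_e$ on $e=xy$ is $p(\eta_x+\eta_y)/2$. Hence
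\begin{equation}\label{jump}
\Delta\rho=2m(1+dp).
\end{equation}

Let $V(R)$ and $\A(R)$ be the volume and area of a ball of radius $R$. The lattice tension $\sigma_{\mathbf n}$ depends on the normal $\mathbf n$. We define $\sigma$ so that the Wulff shape of volume $V(R)$ has surface free energy $\sigma\A(R)$. Equivalently,
\begin{equation}\label{sig}
V(\sigma)=\text{vol}\,\{\mathbf x:\ \mathbf x\cdot\mathbf n\le\sigma_{\mathbf n}\text{ for all unit }\mathbf n\}.
\end{equation}

The fluid fills a cube $\Lambda$ of $L^d$ sites. Outside it all cells are frozen at $\eta=-1$, so the outside bonds are open. We call this region the wall. Probabilities and means in this vapor state are $\Pb_u$ and $\av{\cdot}$.

We specify a drop by constraints on a number of cells of surface order. Fix a large constant $B$. A \emph{contour} $\gamma$ consists of a connected set $S$ of bonds, the values of $\omega$ on $S$, and a set $P\subset\Lambda$ of sites, with $|S|+|P|\le BL^{d-1}$. Bonds within distance two count as neighbors. Let $U$ be the set of sites cut off from the wall by the closed bonds of $S$. Put $s_x=1$ in $U$ and $s_x=-1$ elsewhere. The event $\gamma$ is that $\omega$ takes the given values on $S$ and $\eta_x=s_x$ on $P$. We consider only contours of positive probability. Peierls contours are examples, but thick interfacial layers are also allowed.

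A contour is a \emph{drop} if it has liquid inside and vapor outside, in the sense that
\begin{equation}\label{drop}
\sum_{x\in\Lambda}\left|\av{\eta_x}_\gamma-m s_x\right|\le L^d/\ln L .
\end{equation}
Write $\Delta X=\av X_\gamma-\av X$ for $X=N,M,Q$. The equimolar radius $R_b(\gamma)$ is given by Gibbs' rule
\begin{equation}\label{req}
\Delta\rho\,V(R_b)=\Delta N=\Delta M+b\,\Delta Q .
\end{equation}
A cluster criterion is a family $\G$ of mutually exclusive drops. To avoid choosing one, we take the minimum work over all of them:
\begin{equation}\label{F}
F_b(R)=-\ln\,\max_{\G}\sum_{\gamma\in\G,\ R_b(\gamma)\ge R}\Pb_u(\gamma).
\end{equation}
Bubbles in the liquid are defined in the same way. The map $\eta\to-\eta$ turns the particle deficit of a bubble into $\Delta M-b\Delta Q$. Its free energy is therefore $F_{-b}(R)$.

Both phases remain at coexistence here, so $F_b$ is the surface free energy appearing in Eq.~\eqref{tol}. The square-gradient counterpart is to bend the planar profile into a sphere. That gives $\sigma\A(R-z_e+z_s)+O(R^{d-3})$, with $z_e$ and $z_s$ the centroids of $d\rho/dz$ and $(d\rho/dz)^2$. This is the formula $\delta=z_e-z_s$ used in \cite{fw,kul}.

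We can now state the result. Let $d\ge2$, $u>u_c$ and $B\ge B_0(u)$. Let $L\to\infty$ with $R/L$ in a compact interval of $r>0$ on which $V(r)<1/d!$, so that the Wulff shape fits in the box. \emph{Then $F_b(R)=\sigma\A(R)+o(L^{d-1})$. The function $\sigma(u)$ is locally Lipschitz, and differentiable outside a countable set. Where it is differentiable, put}
\begin{equation}\label{delta}
\delta=-b\,\sigma'/\Delta\rho .
\end{equation}
\emph{For every $\varepsilon>0$ there is $c>0$ such that, for all large $L$,}
\begin{equation}\label{shift}
F_0(R-\delta-\varepsilon)-e^{-cL^{d-1}}\le F_b(R)\le F_0(R-\delta+\varepsilon)+e^{-cL^{d-1}} .
\end{equation}
So drops and bubbles follow one function $F_0$, displaced by $+\delta$ and $-\delta$. Capillary-wave and facet contributions are contained in $F_0$ and need not be known.

To isolate the Tolman term, integrate Eq.~\eqref{shift} over $R$. Displacing the argument of $F_0$ by a constant changes its integral only near the endpoints, where the leading term of $F_0$ suffices. Hence
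\begin{equation}\label{int}
\int_{R_1}^{R_2}\left[F_{-b}(R)-F_b(R)\right]dR=2\delta\sigma\left[\A(R_2)-\A(R_1)\right]+o(L^{d-1}).
\end{equation}
This is the integrated difference of the two expansions \eqref{tol}, and it determines $\delta$ uniquely.

\section{The derivation of the curvature correction}\label{proof}
The main point is that $\ln\Pb_u(\gamma)$ is convex in $u$ up to a term of surface order. Because of this, the leading free energy at neighboring temperatures determines $\Delta Q$, and with it the shift of the radius. Below, $C$ and $c$ are positive constants independent of $L$ and $\gamma$. Lattice distances are in the maximum norm.

\subsection{Known properties of the pure phases}
Divide the lattice into cubes of side $\ell$, called cores. The block of a core is the concentric cube of side $5\ell$. Two cores, or their blocks, are adjacent if the cores touch, even at a corner. A block is \emph{good} if the configuration inside it has exactly one cluster of diameter at least $\ell$, and this big cluster meets all its $5^d$ cores. Otherwise it is bad. The big clusters of adjacent good blocks are connected.

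Let $\psi_n$ be the difference between the wired and free probabilities that the central bond of a cube of radius $n$ is open. We use three published results, valid for each $u>u_c$.
\begin{enumerate}
\item[(i)] For large $\ell$ a block is bad with probability at most $e^{-c\ell}$, for any boundary condition on the doubled block \cite{pis,bod}.
\item[(ii)] $\psi_n$ decays faster than any power of $n$ (\cite{dgr}, Proposition 1.5).
\item[(iii)] $\ln\Pb_u\big(\sum_{x\in\Lambda}\eta_x\ge m[2V(R)-L^d]\big)=-\sigma\A(R)+o(L^{d-1})$ \cite{ioffe,wulff,bod}.
\end{enumerate}
For $d=2$, (i) and (ii) follow from exponential decay in the dual model \cite{planar}. We also use the FKG inequality, monotonicity in boundary conditions, and a topological fact \cite{timar}: if $\K$ is a finite connected set of cores, then in each component of its complement the cores adjacent to $\K$ form a connected set.

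We need these decay estimates uniformly near a given $u$. Fix $\ell$ so large that the Peierls sum over connected sets of bad blocks converges. This is a strict inequality in a finite cube, so it persists near $u$. Two standard consequences then hold uniformly, each with probability at least $1-Ce^{-cn}$:
\begin{itemize}
\item A cluster joining a given site to distance $n$ is infinite. Otherwise a connected set of bad blocks surrounds it.
\item The annulus between radii $n$ and $2n$ is crossed by at most one cluster, since it contains a connected shell of good blocks. This holds for any boundary condition at radius $4n$.
\end{itemize}

Following the finite-size method of \cite{mo}, couple the free and wired states at radius $4n$ monotonically. They agree on the annulus except with probability $Cn^d\psi_n$. If they agree and at most one cluster crosses, they induce the same boundary condition on the inner cube. Thus
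\[
\psi_{4n}\le\psi_n\left(Cn^d\psi_n+Ce^{-cn}\right).
\]
By (ii), the bracket is less than $4^{-4d}$ at some large $n$, and by continuity it stays so near $u$. Iteration gives the first of the locally uniform bounds
\begin{equation}\label{mix}
\psi_n\le Cn^{-4d},\qquad 0\le\av{\omega_e;\omega_f}\le C(1+|e-f|)^{-3d}.
\end{equation}

The second bound concerns the covariance in $\Lambda$, including bonds at the wall. For disjoint $e=xy$ and $f=zw$ it equals $\frac14p^2\av{\eta_x\eta_y;\eta_z\eta_w}$. By Lemma 1.2 of \cite{dgr}, this is bounded by a constant times a sum of two-spin covariances. By the GHS inequality \cite{ghs}, these are at most their infinite-volume values. Replacing infinite clusters by clusters that reach distance $n=|e-f|/5$ bounds those values by $C(n^d\psi_n+e^{-cn})$. The same argument applies to $\av{\eta_x;\omega_e}$.

\subsection{The temperature dependence of the weight of a contour}
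No open path joins $U$ to its complement. The signs prescribed on $P$ are therefore compatible with every bond configuration that has the given values on $S$. Conditionally on $\gamma$, the bonds form a random-cluster model with those values on $S$ and with $P$ wired to the wall. In particular the FKG inequality holds, and
\begin{equation}\label{sign}
\av{\eta_x}_\gamma=s_x\,\Pb_u(x\text{ is connected to $P$ or to the wall}\mid\gamma).
\end{equation}

Direct differentiation gives
\[
(\ln\Pb_u(\gamma))'=\Delta Q,\qquad
(\ln\Pb_u(\gamma))''=\sum_{e,f}\left[\av{\omega_e;\omega_f}_\gamma-\av{\omega_e;\omega_f}\right].
\]
Let $r$ be the distance from $e$ to the union of $S$, $P$ and the wall. In the cube of radius $r-1$ about $e$, both states lie between the free and the wired one. So the two means of $\omega_e$ differ by at most $C(1+r)^{-4d}$. For $|e-f|\le r/2$ the two covariances differ by at most the same amount.

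For $|e-f|>r/2$ we discard the conditional covariance, which is nonnegative, and bound the other one by Eq.~\eqref{mix}. This step avoids any information about correlations along the interface. The sum over $f$ is then at least $-C(1+r)^{-2d}$.

At most $CL^{d-1}(1+r)^{d-1}$ bonds lie at distance $r$. Summing over $r$, we find, locally uniformly in $u$,
\begin{equation}\label{conv}
|\Delta Q|\le CL^{d-1},\qquad
\Pb_{u+h}(\gamma)\ge\Pb_u(\gamma)\exp\left(h\,\Delta Q-Ch^2L^{d-1}\right)
\end{equation}
for all small $h$ of either sign.

\subsection{The upper bound on the weight of drops}
Choose $a$ with $1/d<a<1/(d-1)$, and put $n=\lfloor L^a\rfloor$ and $\ell_1=\lceil\ln^2L\rceil$. Tile $\Lambda$, up to a layer at the wall, by cubes of side $n$. Let $P_0$ consist of one core of side $\ell_1$ at the center of each cube. Then $|P_0|=o(L^{d-1})$.

Adding $P_0$ to the set $P$ of a contour multiplies its probability by at least $2^{-|P_0|}$. Indeed, given the bonds, each cluster either already has the required sign or takes it with probability $1/2$.

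We claim that the enlarged contour satisfies Eq.~\eqref{drop}. Being connected, $S$ meets at most $C(1+|S|/n)$ cubes, of total volume $O(L^{d-1}n^{d-1})$. Discard these cubes and the layer at the wall. Discard also the sites within $20\ell_1$ of $P\cup P_0$ or of a cube face. The discarded volume is $O(L^{d-c})$.

For a remaining site $x$, the probability of reaching distance $\ell_1$ is $m+O(\ell_1^{-3d})$, by Eq.~\eqref{mix} and the decay of finite clusters. This bounds the probability in Eq.~\eqref{sign} from above. For the lower bound, replace the state in the cube of $x$ by the free one. By (i), all its interior blocks of scale $\ell_1$ are good except with probability $L^de^{-c\ell_1}$. When they are good, a cluster joining $x$ to distance $\ell_1$ meets the central core. Thus $\av{\eta_x}_\gamma=ms_x+O(\ell_1^{-3d})$, which proves the claim.

Now let $\G$ be any exclusive family of contours with $|U|\ge V(R)-o(L^d)$. After $P_0$ is added, the conditional mean of $\sum\eta_x$ is at least $m[2V(R)-L^d]-o(L^d)$. Since $\sum\eta_x\le L^d$, the sum exceeds $m[2V(R)-L^d]-\kappa L^d$ with conditional probability at least $\kappa/4$, for any small fixed $\kappa>0$. Summing over $\G$, applying (iii) and letting $\kappa\to0$, we obtain
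\begin{equation}\label{upper}
\sum_{\gamma\in\G}\Pb_u(\gamma)\le\exp\left[-\sigma(u)\A(R)+o(L^{d-1})\right].
\end{equation}
The condition on $|U|$ is geometric. Equation \eqref{upper} therefore applies to the same family at every $u>u_c$.

For a drop, Eq.~\eqref{drop} and the identity preceding Eq.~\eqref{jump} give $\Delta M=\Delta\rho\,|U|+o(L^d)$. With the first bound in Eq.~\eqref{conv}, this yields
\begin{equation}\label{vol}
V(R_b(\gamma))=|U|+o(L^d).
\end{equation}
Hence $F_b(R)\ge\sigma\A(R)-o(L^{d-1})$.

\subsection{The lower bound on the weight of drops}
We must show that contours of size $BL^{d-1}$ attain the bound \eqref{upper}. Near $T_c$ Peierls contours may not suffice, so we use a separating cluster of bad blocks, as in percolation theory \cite{sep}.

The first step is the usual lower bound of the Wulff construction \cite{wulff}. The tension $\sigma_{\mathbf n}$ is the cost per unit area of having no connection, inside a flat wired box with normal $\mathbf n$, between the two halves of its boundary. Approximate a slightly enlarged Wulff shape by a convex polytope. Cover all but a small fraction of its surface by such boxes. Close the bonds along the rest of the surface and along the rims of the boxes. These events are decreasing, and wiring is least favorable to them. By FKG, for every $\kappa>0$ there is thus a convex body $D$, whose volume exceeds $V(R)$ by a fixed fraction, with
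\begin{equation}\label{disc}
\Pb_u(D\text{ is not connected to the wall})\ge e^{-(1+\kappa)\sigma\A(R)}
\end{equation}
for large $L$.

Take a configuration in this event, and use the fixed scale $\ell$. Among the cores missed by the cluster of the wall, let $\I$ be the connected component that covers $D$ up to a boundary layer. Every core outside $\I$ and adjacent to it is met by the wall cluster. These cores therefore lie in the unbounded component of the complement of $\I$, and so form a connected set. Their blocks are bad, since otherwise the wall cluster would meet a core of $\I$. Let $\K$ be the connected cluster of bad blocks containing them. Let $S$ consist of the bonds of all blocks in $\K$ or adjacent to $\K$.

We show that $U$ contains every core of $\I\setminus\K$. In a component $H$ of the complement of $\K$, the blocks adjacent to $\K$ are good and form a connected set. Their big clusters belong to a single cluster $C_H$. If $H$ meets $\I$, then $H\subset\I$, so $C_H$ is not the wall cluster. If $H$ is unbounded, then $C_H$ is the wall cluster, because that cluster runs from $\K$ to infinity.

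Suppose a lattice path leads from $\I\setminus\K$ to infinity and avoids the closed bonds of $S$. Each of its passages through the cores of $\K$, from a component $H$ to a component $H'$, is open. If $H\ne H'$, the end cores are not adjacent. The passage then has diameter greater than $\ell$ and lies in both $C_H$ and $C_{H'}$. So $C_H$ never changes along the path, which is a contradiction.

Only $O(L^{d-1})$ blocks lie near the wall, and (i) applies to the other blocks in $\Lambda$. By the Peierls estimate there is therefore a locally bounded $B_0(u)$, independent of $\kappa$, such that $|S|>\frac12B_0L^{d-1}$ has probability less than $e^{-2\sigma\A(R)}$. Discard these configurations. For the others, $|U|\ge|D|-O(L^{d-1})$.

At the cost of a factor $O(L^d)$ in probability, we may require $\K$ to contain one fixed block. The values of $\omega$ on $S$ determine the bad cluster of that block, so the resulting contours are mutually exclusive. With $P=P_0$ they are drops, and $R_b\ge R$ by Eq.~\eqref{vol}. Letting $\kappa\to0$ in Eq.~\eqref{disc}, we conclude that
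\begin{equation}\label{lead}
F_b(R)=\sigma\A(R)+o(L^{d-1}).
\end{equation}
The errors in Eqs.~\eqref{upper} and \eqref{lead} are uniform in $R/L$, by monotonicity in $R$.

\subsection{The displacement of the equimolar surface}
Equation \eqref{conv} implies $\Pb_u(\gamma)\le e^{Ch^2L^{d-1}}[\Pb_{u+h}(\gamma)\Pb_{u-h}(\gamma)]^{1/2}$. Sum over an optimal family at $u$, and use the Cauchy--Schwarz inequality with Eqs.~\eqref{upper} and \eqref{lead}. This gives
\[
\sigma(u+h)+\sigma(u-h)-2\sigma(u)\le Ch^2 .
\]
The function $\sigma$ is nondecreasing, hence locally bounded. So it is locally the sum of a concave and a quadratic function. It is therefore locally Lipschitz, and differentiable outside a countable set.

Fix a point of differentiability and $b\ne0$. By Eqs.~\eqref{req} and \eqref{conv}, a drop with radius of order $L$ satisfies
\begin{equation}\label{rr}
R_b-R_0=\frac{b\,\Delta Q}{\Delta\rho\,\A(R_0)}+O(1/L)=O(1).
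\end{equation}
Consider an exclusive family of drops with $R_0\ge R-O(1)$. Call a member atypical if $|R_b-R_0-\delta|>\varepsilon$. We show that the atypical members have total probability at most
\begin{equation}\label{atyp}
\exp\left[-\sigma\A(R)-cL^{d-1}\right].
\end{equation}

For members with $R_0\ge(1+\kappa)R$ this follows from Eqs.~\eqref{upper} and \eqref{vol}. If $\kappa$ is small, Eq.~\eqref{rr} shows that the other atypical members satisfy
\[
\pm\left[\Delta Q+\sigma'\A(R)\right]\ge\varepsilon_1L^{d-1}
\]
for one of the signs, with a fixed $\varepsilon_1>0$. Treat each sign separately. Apply Eq.~\eqref{conv} with the increment $\pm h$, $h>0$, and then Eq.~\eqref{upper} at $u\pm h$. The total probability at $u$ is at most
\[
\exp\left\{-\left[\sigma(u\pm h)\mp h\sigma'\right]\A(R)-\left(h\varepsilon_1-Ch^2\right)L^{d-1}+o(L^{d-1})\right\}.
\]
The square bracket is $\sigma(u)+o(h)$. A small fixed $h$ therefore gives Eq.~\eqref{atyp}.

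By Eq.~\eqref{lead}, the atypical drops carry an exponentially small fraction of the weight of an optimal family. The typical drops counted in $F_b(R)$ have $R_0\ge R-\delta-\varepsilon$. The typical drops counted in $F_0(R-\delta+\varepsilon)$ have $R_b\ge R$. These two facts are the two inequalities \eqref{shift}, and the proof is complete.

Optimality entered the last step only through Eq.~\eqref{lead}. Any fixed cluster criterion that reproduces the leading term, applied to drops and to bubbles, therefore gives the same $\delta$.

\section{The critical singularity and its amplitude}\label{crit}
The parameter $b$ can be eliminated. The susceptibility of a pure phase is the variance of $M+bQ$ per unit volume. The variances of $M$ and $Q$ are the same in both phases. Their covariance is $\pm\frac12(\Delta\rho)'$, the differentiation being justified by the uniform decay in Eq.~\eqref{mix}. Hence
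\begin{equation}
\chi_l-\chi_v=2b\,(\Delta\rho)' .
\end{equation}
By Eq.~\eqref{jump}, $(\Delta\rho)'>0$. Substitution in Eq.~\eqref{delta} gives Eq.~\eqref{main}.

In two dimensions everything is explicit. Put $s=\sinh2J$ and $y=s+1/s$. Then $m=(1-s^{-4})^{1/8}$, and the Wulff shape in Eq.~\eqref{sig} is $\cosh x_1+\cosh x_2\le y$ \cite{shape}. Differentiating its area, we get
\[
\frac{d(\pi\sigma^2)}{dy}=4\int_1^{y-1}\frac{dz}{\sqrt{(z^2-1)\left[(y-z)^2-1\right]}}=\frac8y\,\mathbf K(k),\qquad k=\frac{s^2-1}{s^2+1},
\]
where $\mathbf K$ is the complete elliptic integral of modulus $k$. Thus $\sigma$ is smooth and no temperature is excluded. Using $dy/dJ=2yk\coth2J$ and $dJ/du=p/2$, we obtain for all $T<T_c$
\begin{equation}\label{2d}
\delta=-\frac{2bp\,k\,\mathbf K(k)\coth2J}{\pi(1+2p)\,m\,\sigma},\qquad
\sigma^2=\frac{16}{\pi}\int_{J_c}^{J}k\,\mathbf K(k)\coth2J\;dJ .
\end{equation}
Near the critical point $\sigma\simeq4(J-J_c)$ and $p\to2-\sqrt2$, so
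\begin{equation}\label{2dc}
\delta\simeq-\frac{6-\sqrt2}{17}\;b\,\left[8\sqrt2\,(J-J_c)\right]^{-1/8}.
\end{equation}
The exponent is $1-\alpha-\beta-\nu=-1/8$, obtained without a scaling hypothesis. There is no term with exponent $\beta-\nu=-7/8$, although $\Gamma_2\ne0$. The ratio of the exact length to the estimate \eqref{bk} tends to $4$.

In any dimension $\sigma\to0$ at $u_c$, because $\sigma\le Cm^2$ near $u_c$ \cite{blp} and $m\to0$ \cite{ads}. Equation \eqref{delta} then gives the sum rule
\begin{equation}\label{sum}
\int_{u_c}^{u}\delta\,\Delta\rho\;du=-b\,\sigma(u).
\end{equation}
For $d=3$ we now assume the usual laws $\sigma\propto|\tau|^{2\nu}$ and $\Delta\rho\propto|\tau|^\beta$, with $\nu\approx0.6300$ and $\beta\approx0.3264$ \cite{boot}. A leading term $|\tau|^{\beta-\nu}$ in $\delta$ is then impossible, since Eq.~\eqref{sum} would give $\sigma\propto|\tau|^{1.02}$ instead of $|\tau|^{1.26}$. If the two laws may be differentiated, Eq.~\eqref{main} gives
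\begin{equation}\label{amp}
\delta\simeq-\frac{\nu}{\beta}\,\frac{\sigma\,(\chi_l-\chi_v)}{(\Delta\rho)^2}\ \propto\ |\tau|^{2\nu-1-\beta},\qquad \frac\nu\beta\approx1.93 .
\end{equation}
For this singularity the factor $\nu/\beta$ replaces the factors $5/4$ and $3/2$ of \cite{anis}. The universal constant $c_\delta$ of that paper equals $0.47$ when computed from Eq.~\eqref{bk}. It becomes $c_\delta\approx0.9$, compared with the estimate $0.6$--$0.7$ given there.

Finally we ask whether higher terms of a local transformation could restore the stronger singularity. Take the lattice Landau--Ginzburg Hamiltonian
\[
H=\sum_x\left(-u\,\eta_x^2+\tfrac14A_4\,\eta_x^4\right)+\tfrac12\sum_{\langle xy\rangle}(\eta_x-\eta_y)^2,\qquad A_4>0,
\]
with density $\rho=\Phi(\eta)$, where $2b_1\le d^2\Phi/d\eta^2\le2b_2$. The even part of $\Phi$ is $g(\eta^2)$, and the slope of $g$ lies in $[b_1,b_2]$. For this model we do not derive the curvature expansion. We use the planar definition of $\delta$, as the distance from the symmetry plane to the equimolar plane.

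Compare a cube with boundary values $+\eta_0$ and one with values $\pm\eta_0$ on its two halves. Put $L^{d-1}\sigma_L=\ln(Z_+/Z_\pm)$. The odd part of $\Phi$ does not contribute to the adsorption at the symmetry plane, so
\[
L^{d-1}\Delta\rho\,\delta_L=-\sum_x\left[\av{g(\eta_x^2)}_+-\av{g(\eta_x^2)}_\pm\right],\qquad
L^{d-1}\sigma_L'=\sum_x\left[\av{\eta_x^2}_+-\av{\eta_x^2}_\pm\right].
\]
Ginibre's inequality \cite{gin} gives $\av f_+\ge\av f_\pm$ for every nondecreasing function $f$ of $|\eta_x|$. Apply it to $g(\eta^2)-b_1\eta^2$ and to $b_2\eta^2-g(\eta^2)$. For every $L$ we find
\begin{equation}\label{gen}
b_1\,\sigma_L'\le-\Delta\rho\,\delta_L\le b_2\,\sigma_L' .
\end{equation}
Integration over $u$ turns Eq.~\eqref{sum} into a pair of bounds with $b_1$ and $b_2$ in place of $b$. No such transformation can therefore produce a stronger power law than $\sigma'/\Delta\rho$.

This also locates the difficulty in \cite{kul}. There $\av{\eta^2}$ is split into $\av\eta^2$ and a variance, and only an energy-like singularity is assigned to the variance. But the interfacial excess of their sum is exactly $-\sigma'$. The excess of order $\xi|\tau|^{2\beta}$ in $\av\eta^2$, where $\xi$ is the correlation length, must be cancelled by the variance.

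\section*{Conclusion}
For a lattice fluid with an exact canonical symmetry we have proved that the free energies of large drops and bubbles differ by a displacement $2\delta$ of the equimolar radius, with all fluctuations included. The length is given by Eq.~\eqref{main}, which contains only measurable quantities. In two dimensions this yields the closed form \eqref{2d} and the exact singularity \eqref{2dc}. The canonical transformation generates only the weaker of the two singular terms ascribed to it.

For $d\ge3$, Eq.~\eqref{main} is proved wherever $\sigma$ is differentiable, while the three-dimensional critical form \eqref{amp} also assumes the standard power laws. Fluids without an exact canonical symmetry, in particular models with pressure mixing, are not covered. If a term $|\tau|^{\beta-\nu}$ occurs in them, a local change of the order parameter does not explain it.

\end{document}
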